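\documentclass[twocolumn,aps,prl]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\usepackage{amsfonts}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hr}{\hat{\mathbf{r}}}

\begin{document}

\title{Long-range Correlations and the Relaxed Shear Modulus of Soft and Hard Sphere Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in a glass with broken translational symmetry the displacement correlations diverge at least as $k_BT/(\mu k^2)$, where $\mu$ is the relaxed shear modulus. The known bound contains the instantaneous modulus instead, and it is empty for hard spheres. We bound $\mu$ for hard spheres by the stiffness of a spring network built from a single configuration, and we show that this bound is finite at every activity. This gives a Goldstone theorem for three-dimensional hard sphere glasses and crystals. It also implies that their spin-glass susceptibility is infinite.
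\end{abstract}
\maketitle

\textit{Introduction.} --- Every dense fluid resists a sufficiently rapid shear. In a solid, part of this resistance survives after the particles have had time to adjust. A microscopic relation between rigidity and long-range correlations should therefore involve the relaxed shear modulus $\mu$. The instantaneous modulus $G_\infty$ \cite{ZM} is positive on both sides of the glass transition and cannot play this role.

For crystals with smooth interactions, it has long been known that broken translational symmetry forces correlations to decay slowly \cite{Wagner,GM,SE}. It is also known that the shear modulus vanishes when correlations are short ranged \cite{Bavaud}. Szamel and Flenner \cite{SF} extended the first of these results to glasses. They defined a displacement field through two-replica densities and used Bogoliubov's inequality to show that its correlations diverge at least as $k^{-2}$. The coefficient in their bound is set by the equal-time variance of the stress, that is, by $G_\infty$. Thus the bound carries no information about $\mu$, and it is empty for hard spheres, for which $G_\infty$ is infinite. Their expression for $\mu$ was obtained separately, from an assumed form of the two-replica density of the deformed glass.

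Elasticity theory predicts the amplitude $k_BT/\mu$. This relation has since been used to measure moduli of colloidal glasses \cite{Klix} and has been tested in simulations \cite{FS}. Long-range elastic correlations also follow from generalized hydrodynamics if its memory kernels are regular \cite{Maier,Vogel}, and $\mu$ has been calculated in infinite dimensions \cite{YZ}. However, we are not aware of a proof that relates the amplitude to $\mu$.

Hard cores are a separate and older obstacle, already noted by Mermin \cite{Mermin}. Richthammer overcame it in two dimensions by displacing nearly touching particles together \cite{Richthammer}, and his method gives logarithmic lower bounds on positional fluctuations \cite{RFR}. We know of no corresponding Goldstone theorem for hard spheres in three dimensions.

Here we address both problems. First, we write the frequency-dependent shear modulus as a variational problem. This yields an inequality, valid at every system size, in which the relaxed modulus replaces $G_\infty$. Next, we prove an upper bound on this modulus for hard spheres. Finally, we combine the two results to bound the decay of thermal density correlations. As in Ref.~\cite{SF}, the breaking of the symmetry is a hypothesis. We use neither the replica trick nor an ansatz for the deformed state.

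\textit{Glassy states and displacement field.} --- We consider $N$ particles in a $d$-dimensional periodic cube of volume $V$, with $n=N/V$. Following Franz and Parisi \cite{FP}, we couple them to a quenched configuration $\{\br_j^0\}$,
\begin{equation}\label{U}
U=\sum_{i<j}v_{ij}(\br_i-\br_j)+\epsilon\sum_{i,j}w(\br_i-\br_j^0),
\end{equation}
where $v_{ij}$ and $w$ are smooth and $\epsilon\ge0$. The $v_{ij}$ may depend on the labels and on the quenched configuration. They can thus include tethers that hold the system in a metastable basin without fixing its position.

The particles may also have hard cores of unit diameter. The weight $e^{-\beta U}$ is then restricted to a set $\Omega$, which can be any union of connected components of the set where no two spheres touch or overlap. Brackets denote the thermal average and a bar denotes the average over quenched configurations, whose distribution is arbitrary. A crystal is the special case in which $\{\br_j^0\}$ is a lattice. The formulas below can also be averaged over $N$ in the grand canonical ensemble.

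We fix a unit vector $\be$ and a real, smooth, rapidly decaying kernel $\psi$, and we define
\begin{equation}\label{u}
u(\bk)=\sum_i\Psi(\br_i)e^{-i\bk\cdot\br_i},\quad
\Psi(\br)=\sum_j\psi(\br-\br_j^0).
\end{equation}
The associated order parameter is
\begin{equation}\label{m}
m=\frac1V\overline{\Big\langle\sum_i\be\cdot\nabla\Psi(\br_i)\Big\rangle}
=\int d\br\,n_{10}(\br)\,\be\cdot\nabla\psi(\br),
\end{equation}
where $n_{10}$ is the two-point density between the system and the quenched configuration. If $n_{10}$ is constant, $m=0$. We say that the symmetry is broken if $m$ remains nonzero when $V\to\infty$ and then $\epsilon\to0$. These limits are taken along subsequences if necessary.

The correlation function of interest is
\begin{equation}\label{S}
S(\bk)=V^{-1}\,\overline{\av{|u(\bk)-\av{u(\bk)}|^2}}.
\end{equation}
For $\psi=-\be\cdot\nabla n_{10}/\int(\be\cdot\nabla n_{10})^2$ we have $m=1$. In that case $u$ is the displacement field of Ref.~\cite{SF}, and $S$ is the four-point function bounded in Eq.~(5) of that paper. We will also need the mean square gradient of $u$ in configuration space,
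\begin{equation}\label{Q}
Q(k)=V^{-1}\,\overline{\av{|\nabla u|^2}}=Q_0+k^2Q_1 .
\end{equation}
Here $Q_0$ and $Q_1$ are the averages of $V^{-1}\sum_i|\nabla\Psi(\br_i)|^2$ and $V^{-1}\sum_i\Psi(\br_i)^2$. We assume that they stay bounded, which is automatic if both configurations have hard cores.

\textit{Variational expression for the shear modulus.} --- Let $a$ be the vector field on configuration space with components $\mathbf{a}_i=\be\,e^{i\bk\cdot\br_i}$. For $s>0$ we define
\begin{equation}\label{Gamma}
\Gamma(\bk,s)=\frac1V\overline{\sup_f\Big\langle 2\,\mathrm{Re}\,(a\cdot\nabla f)-|f|^2-\frac{|\nabla f|^2}{s}\Big\rangle},
\end{equation}
where $f$ and its gradient are square integrable. No forces appear in this definition, so it applies equally to hard spheres. Clearly, $\Gamma$ is nondecreasing in $s$. Formulas of this type are standard for transport coefficients of reversible diffusions \cite{Spohn}, and one was recently used for the three-body viscosity of hard spheres \cite{OLX}.

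To identify $\Gamma$, we introduce the operator $\mathcal{L}$ with $\av{f^*\mathcal{L}f}=\av{|\nabla f|^2}$. It generates Brownian dynamics with unit diffusion coefficient and reflecting hard cores. For $\be\perp\bk$, integration by parts gives $\av{a\cdot\nabla f}=-\beta\av{Ff}$. Here $F=\sum_i\be\cdot\mathbf{F}_i\,e^{i\bk\cdot\br_i}$, and $\mathbf{F}_i$ is the total force on particle $i$, including contact terms. The supremum in Eq.~\eqref{Gamma} equals $\beta^2\av{F^*(1+\mathcal{L}/s)^{-1}F}$. Thus $\Gamma=\beta k^2G$, where
\begin{equation}\label{G}
G(\bk,s)=\frac{\beta s}{Vk^2}\int_0^\infty dt\,e^{-st}\,\overline{\av{F^*(t)F(0)}} .
\end{equation}

At $\epsilon=0$, $F$ is $ik$ times a Fourier component of the shear stress. Therefore $G$ is the Green--Kubo shear modulus at Laplace frequency $s$. For smooth potentials it tends to the configurational part of $G_\infty$ as $s\to\infty$, whereas for hard spheres it diverges \cite{CF}. The relaxed modulus of the state selected by $V\to\infty$, $\epsilon\to0$ is
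\begin{equation}\label{mu}
\mu=\lim_{s\to0}\,\limsup_{k\to0}\,G(\bk,s).
\end{equation}
This order of limits is the usual one. At fixed $k$ the force correlations decay even in a solid \cite{Vogel,Grimm}.

Equation~\eqref{Gamma} has a dual form. The real and imaginary parts of $a$ contribute additively, so in deriving it we may take $a$ real. Suppose that a vector field $\xi$ and a function $g$ satisfy
\begin{equation}\label{ibp}
\av{\xi\cdot\nabla f}=-\av{gf}\quad\text{for all }f .
\end{equation}
We write $a=\xi+(a-\xi)$ in Eq.~\eqref{Gamma} and complete two squares. This shows that the supremum is at most $\av{g^2+s|\xi-a|^2}$.

The maximizer $f_*$ obeys $\av{a\cdot\nabla f}=\av{f_*f}+\av{\nabla f_*\cdot\nabla f}/s$ for all $f$. Hence equality holds for $\xi=a-\nabla f_*/s$ and $g=-f_*$, and this $\xi$ satisfies $\av{|\xi|^2}\le\av{|a|^2}$. We conclude that
\begin{equation}\label{dual}
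\Gamma(\bk,s)=\frac1V\,\overline{\min_\xi\av{|g|^2+s|\xi-a|^2}} .
\end{equation}
For smooth potentials the choice $\xi=a$ gives the Born term, and the minimization accounts for non-affine relaxation. Every $f$ in Eq.~\eqref{Gamma} gives a lower bound on $G$, and every $\xi$ in Eq.~\eqref{dual} gives an upper bound.

\textit{Long-range correlations and rigidity.} --- We insert $f=x(u-\av{u})$ into Eq.~\eqref{Gamma}, with $x$ a real number. Since $\mathrm{Re}\,(a\cdot\nabla u)=\sum_i\be\cdot\nabla\Psi(\br_i)$, we get $\Gamma\ge2xm-x^2(S+Q/s)$. Maximizing over $x$ we obtain
\begin{equation}\label{main}
S(\bk)\ \ge\ \frac{m^2}{\Gamma(\bk,s)}-\frac{Q(k)}{s}.
\end{equation}
This inequality holds for all $V$, $\epsilon$ and $s$, for any angle between $\be$ and $\bk$, and in fact for any smooth $U$.

For transverse waves, the limit $s\to\infty$ returns the bound of Ref.~\cite{SF} without the kinetic part of the stress, which only weakens it. The advantage of a finite $s$ is that the last term of Eq.~\eqref{main} is regular at $k=0$. We multiply by $k^2$, take $k\to0$, and only then take $s\to0$. The result is
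\begin{equation}\label{amp}
\liminf_{k\to0}\,k^2S(\bk)\ \ge\ \frac{m^2k_BT}{\mu}.
\end{equation}

Equation~\eqref{amp} is an analog, for glasses, of Josephson's relation for superfluids \cite{Josephson,Forster}. It improves the coefficient of Ref.~\cite{SF} by the factor $G_\infty/\mu$, up to the value predicted by elasticity theory. It can also be read as a lower bound on $\mu$. If the symmetry is broken and $S$ diverges no faster than $k^{-2}$, then $\mu>0$. The earlier bound implies only $G_\infty>0$.

Inequality \eqref{main} also has a version that involves no metastable state. Let $\{\br_i^0\}$ be an equilibrium configuration of the uncoupled liquid. We select each particle with probability $p$ and place a trap center $\mathbf{y}_i$ at $\br_i^0$ plus a Gaussian vector with variance $\ell^2$ per component. We denote the probability density of the centers by $P(y|\br^0)$. The system is then given the additional energy $-k_BT\ln P(y|\br)$, which describes harmonic traps. This is a soft form of random pinning \cite{CB}.

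By Bayes' rule, the joint distribution of $(\br,y)$ is the same as that of $(\br^0,y)$. We use the optimal pair $\xi,g$ of the \emph{liquid} as a trial pair, as in the van Trees inequality \cite{vanTrees}. In the trapped system Eq.~\eqref{ibp} holds with $g$ replaced by $g+\xi\cdot\nabla\ln P$. At fixed particle positions, the added term has zero mean and variance at most $p|\xi|^2/\ell^2$. Since $\av{|\xi|^2}\le\av{|a|^2}$, Eq.~\eqref{dual} gives $\Gamma\le\Gamma_{\rm liq}+pn/\ell^2$. Therefore, for $\be\perp\bk$,
\begin{equation}\label{liq}
S(\bk)\ \ge\ \frac{m^2}{\beta k^2G_{\rm liq}(\bk,s)+pn/\ell^2}-\frac{Q(k)}{s}.
\end{equation}
Static correlations of the pinned system are thus bounded in terms of the viscoelastic modulus of the unpinned liquid, at any frequency we choose.

\textit{Shear modulus of hard spheres.} --- For hard spheres it remains to show that $\Gamma=O(k^2)$ uniformly in $V$. We proceed in four steps. First, we construct a trial field $\xi$ from a spring network. Next, we estimate its derivatives. Then we show that it satisfies Eq.~\eqref{ibp} and evaluate $\av{g^2}$. Finally, we bound the energy of the network.

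From now on both configurations have hard cores and $w$ has a finite range. The Hessian of $\sum_jw(\br-\br_j^0)$ then has norm at most some constant $w_2$. We assume that the $v_{ij}$ vanish beyond a distance $R$ and that their Hessians have norm at most $v_2$.

A bond $b$ joins a particle $i$ to a periodic image of another particle $j$. It has length $r$, direction $\hr$ and gap $h=r-1$. We write $B_b\xi=\bm{\xi}_i-\bm{\xi}_j$ and assign to the bond the stiffness matrix
\begin{equation}\label{K}
K_b=c(h)\Big[\hr\hr+\frac hr\mathbf{1}\Big],\qquad c(h)=\frac{e^{-h}}{h^2}.
\end{equation}
The longitudinal stiffness $h^{-2}$ is that of the effective network of Brito and Wyart \cite{BW}. Their network uses time-averaged gaps, whereas ours uses instantaneous ones. For each configuration and for $s\ge1$ we define
\begin{equation}\label{E}
E=\min_\xi\Big[s|\xi-a|^2+\sum_b(B_b\xi)^*\cdot K_b\,B_b\xi\Big].
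\end{equation}

We again treat the real and imaginary parts of $a$ separately. The minimizer is $\xi=sM^{-1}a$, where $M=s+\sum_bB_b^TK_bB_b$. It is a smooth function on $\Omega$, and since $M\ge s$,
\begin{equation}\label{apriori}
|\xi|\le|a|,\qquad \xi\cdot M\xi=s\,a\cdot\xi\le sN .
\end{equation}

Next, we estimate the $dN\times dN$ Jacobian matrix $J$ of $\xi$. The estimate adapts the strong self-concordance of the logarithmic barrier, known from the sampling of polytopes \cite{LLV}. Let $\alpha$ run over both bonds and particles, with $B_i\xi=\bm{\xi}_i$ and $K_i=s\mathbf{1}$. Then $M=\sum_\alpha B_\alpha^TK_\alpha B_\alpha$, and differentiating $M\xi=sa$ gives
\begin{equation}\label{MJ}
MJ=\sum_\alpha B_\alpha^TK_\alpha^{1/2}\,\tau_\alpha\,K_\alpha^{1/2}B_\alpha .
\end{equation}
Here $\tau_i$ is the Jacobian of $\mathbf{a}_i$ with respect to $\br_i$. For a bond, $\tau_b$ is defined by $K_b^{1/2}\tau_bK_b^{1/2}\mathbf{p}=-(\partial_{\mathbf{p}}K_b)B_b\xi$, where $\partial_{\mathbf{p}}$ differentiates with respect to the bond vector along $\mathbf{p}$.

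The matrices $Z_\alpha=M^{-1/2}B_\alpha^TK_\alpha^{1/2}$ satisfy $\sum_\alpha Z_\alpha Z_\alpha^T=1$, and
\begin{equation}
\mathcal{T}\equiv M^{1/2}JM^{-1/2}=\sum_\alpha Z_\alpha\tau_\alpha Z_\alpha^T .
\end{equation}
The row of blocks $(Z_\alpha)$ has operator norm one, so it cannot increase the Frobenius norm $\|\cdot\|_F$. Hence
\begin{equation}\label{frob}
\mathrm{tr}\,J^2=\mathrm{tr}\,\mathcal{T}^2\le\|\mathcal{T}\|_F^2\le\sum_\alpha\|\tau_\alpha\|_F^2\,\|Z_\alpha\|^2 .
\end{equation}
We have $\|Z_\alpha\|\le1$. For bonds we also have $\|Z_b\|^2\le4c$, because $\|M^{-1}\|\le1$, $\|B_b\|^2=2$ and $\|K_b\|\le2c$.

To bound $\tau_b$, we set $|\mathbf{p}|_b^2=\mathbf{p}\cdot K_b\mathbf{p}/c$. Then $|\hr\cdot\mathbf{p}|\le|\mathbf{p}|_b$ and $|\mathbf{p}|^2\le(r/h)|\mathbf{p}|_b^2$. With $\mathbf{p}_\perp$ denoting the part of $\mathbf{p}$ normal to $\hr$, Eq.~\eqref{K} gives
\begin{eqnarray}
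\mathbf{q}\cdot(\partial_{\mathbf{p}}K_b)\mathbf{x}&=&\frac{c'}{c}(\hr\cdot\mathbf{p})\,\mathbf{q}\cdot K_b\mathbf{x}
+\frac{c}{r^2}(\hr\cdot\mathbf{p})(\mathbf{q}\cdot\mathbf{x})\nonumber\\
&&+\frac cr\big[(\mathbf{q}\cdot\mathbf{p}_\perp)(\hr\cdot\mathbf{x})+(\hr\cdot\mathbf{q})(\mathbf{p}_\perp\cdot\mathbf{x})\big].\qquad
\end{eqnarray}
In units of $c|\mathbf{p}|_b|\mathbf{q}|_b|\mathbf{x}|_b$, the first term is at most $1+2/h$ in magnitude, and each of the other three is at most $1/h$. Therefore $\|\tau_b\|_F^2\le d(1+5/h)^2|B_b\xi|_b^2$.

For $h\le1$ we have $(1+5/h)^2\le36e^hc<144c$. For $h\ge1$ we have $(1+5/h)^2\|Z_b\|^2\le144c$. Equation~\eqref{frob} thus becomes
\begin{equation}\label{Tbound}
\|\mathcal{T}\|_F^2\le\sum_i\|\tau_i\|_F^2+144\,d\sum_bB_b\xi\cdot K_bB_b\xi .
\end{equation}

We now turn to Eq.~\eqref{ibp}. For a smooth field $\eta$ on $\Omega$ we write $\delta\eta=\nabla\cdot\eta-\beta\eta\cdot\nabla U$. If $\delta\eta$ and $\eta\cdot M\eta$ are bounded at fixed $N$ and $V$, then
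\begin{equation}\label{noflux}
\av{\eta\cdot\nabla f}=-\av{f\,\delta\eta}.
\end{equation}
Indeed, the bound on $\eta\cdot M\eta$ implies that $\eta$ is bounded and that $|\hr\cdot B_b\eta|\le\mathrm{const}\times h_b$ for $h_b\le1$. Let $\theta$ be a smooth function equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty)$. The cutoff $\Theta=\prod_b\theta(h_b/h_0)$ has compact support in $\Omega$, so Eq.~\eqref{noflux} holds for $\Theta f$. As $h_0\to0$, the extra factor $\eta\cdot\nabla\Theta$ stays bounded and tends to zero pointwise. Dominated convergence then gives Eq.~\eqref{noflux}. This argument needs no regularity of the boundary of $\Omega$.

By Eqs.~\eqref{apriori} and \eqref{Tbound}, $\|\mathcal{T}\|_F$ is bounded, and so is $\nabla\cdot\xi=\mathrm{tr}\,\mathcal{T}$. Thus Eq.~\eqref{noflux} applies to $\xi$, and Eq.~\eqref{ibp} holds with $g=\delta\xi$. Direct differentiation gives Bochner's identity,
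\begin{equation}\label{bochner}
\delta\big(\xi\,\delta\xi-J\xi\big)=(\delta\xi)^2-\mathrm{tr}\,J^2-\beta\,\xi\cdot(\nabla\nabla U)\xi .
\end{equation}
The right-hand side is bounded, and so is $M^{1/2}J\xi=\mathcal{T}M^{1/2}\xi$. We may therefore apply Eq.~\eqref{noflux} to $\eta=\xi\,\delta\xi-J\xi$ with $f=1$. This yields
\begin{equation}\label{g2}
\av{g^2}=\av{\mathrm{tr}\,J^2+\beta\,\xi\cdot(\nabla\nabla U)\xi},
\end{equation}
with no contact term.

The last term is at most $\beta v_2\sum_{r_b<R}|B_b\xi|^2+\beta\epsilon w_2|a|^2$, and $K_b\ge R^{-2}e^{-R}\mathbf{1}$ for $r_b<R$. We insert these bounds and Eq.~\eqref{Tbound} into Eq.~\eqref{dual}. On adding the real and imaginary parts, $\sum_i\|\tau_i\|_F^2$ becomes $Nk^2$ and $|a|^2$ becomes $N$. For $s\ge1$ we obtain
\begin{equation}\label{network}
\Gamma(\bk,s)\le nk^2+C_1\frac{\overline{\av{E}}}{V}+\beta\epsilon w_2n,
\end{equation}
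where $C_1=144d+\beta v_2R^2e^R$. Thus, up to a constant, a hard sphere solid is no stiffer than its relaxed instantaneous network.

Finally, we bound $E$. The choice $\xi=a$ in Eq.~\eqref{E} is useless, since $h^{-2}$ is not integrable at contact. Instead we move small groups of spheres rigidly, in the spirit of Ref.~\cite{Richthammer}. Let $\lambda_i$ be the largest $\lambda\le1$ for which at most three spheres, counting $i$, are linked to $i$ by chains of gaps smaller than $\lambda$. We call the spheres so linked at $\lambda=\lambda_i$ the group of $i$. All members of a group have the same $\lambda_i$, so the groups partition the system. Any bond from $i$ to another group has $h_b\ge\lambda_i$.

We give all spheres in a group the value of $\mathbf{a}$ at one of its members. Members are less than 4 apart, so $|\bm{\xi}_i-\mathbf{a}_i|\le4k$. Bonds within a group cost nothing. A bond from $i$ to another group costs at most $2k^2(r_b+8)^2e^{-h_b}\lambda_i^{-2}$. Because of the hard cores, the sum of $(r_b+8)^2e^{-h_b}$ over the bonds of one sphere is bounded by a constant. Hence
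\begin{equation}
E\le k^2\Big(16sN+C_2\sum_i\lambda_i^{-2}\Big),
\end{equation}
where $C_2$ depends only on $d$.

Let $\Lambda\ge1$ be the average of $\lambda_i^{-2}$ per particle. Using the monotonicity of $\Gamma$ to cover $s<1$, we arrive at
\begin{equation}\label{HS}
\Gamma(\bk,s)\le Cn(\Lambda+s)k^2+\beta\epsilon w_2n .
\end{equation}
This holds for all $\bk$, $s$, $\epsilon$ and $V$, and $C$ depends only on $d$, $R$ and $\beta v_2$. In particular,
\begin{equation}\label{muHS}
\mu\le C\,nk_BT\,\Lambda .
\end{equation}

The average $\Lambda$ is finite because a small $\lambda_i$ requires three small gaps at once. To see this, consider the unrestricted grand canonical state at activity $z$, with $v_{ij}=v$ and $\epsilon\le1$. Inserting a sphere lowers the energy by at most a constant $U_0$. The four-particle density therefore obeys $n_4(\br_1,\dots,\br_4)\le\zeta^3n_1(\br_1)$, with $\zeta=ze^{\beta U_0}$ \cite{Ruelle}.

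If $\lambda_i<\lambda\le1$, then $i$ belongs to a tree of three bonds with gaps below $\lambda$. Integrating over three shells of thickness $\lambda$ shows that the fraction of such spheres is at most $(C_3\zeta\lambda)^3$, where $C_3$ depends only on $d$. Consequently,
\begin{equation}\label{Lambda}
\Lambda\le1+\int_0^1\frac{2\,d\lambda}{\lambda^3}\min\{1,(C_3\zeta\lambda)^3\}\le1+3C_3^2\zeta^2 ,
\end{equation}
uniformly in $V$ and $\epsilon$. In a canonical or restricted state, the same integration bounds $\Lambda$ whenever $n_4$ is bounded.

\textit{Long-range density correlations.} --- We combine Eqs.~\eqref{main} and \eqref{HS} at $s=1$. With $A=2Cn\Lambda$ and $D=\beta w_2n$, we find
\begin{equation}\label{goldstone}
S(\bk)\ \ge\ \frac{m^2}{Ak^2+D\epsilon}-Q(k).
\end{equation}
This is the Goldstone theorem for hard spheres. We now derive two consequences in real space. We take $d\ge3$, and we assume that the symmetry is broken and that $\Lambda$ is bounded.

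Let $n^T(\br,\br')=n_2(\br,\br')-n_1(\br)n_1(\br')$ be the truncated pair density at a fixed quenched configuration. We denote by $\gamma(\br)$ the root mean square of $n^T(\br'+\br,\br')$ over $\br'$ and over quenched configurations. From Eq.~\eqref{S}, $S(\bk)-Q_1$ is the Fourier transform of
\begin{equation}
H(\br)=\frac1V\int d\br'\,\overline{\Psi(\br'+\br)\Psi(\br')\,n^T(\br'+\br,\br')} .
\end{equation}
Moreover, $|H|\le\Psi_{\max}^2\gamma$, where $\Psi_{\max}$ is a uniform bound on $|\Psi|$.

First, we integrate $H$ against a periodized Gaussian of width $\rho\ge1$, whose Fourier coefficients are positive. For $V\to\infty$ and then $\epsilon\to0$, Eq.~\eqref{goldstone} gives
\begin{equation}\label{slow}
\Psi_{\max}^2\int d\br\,\gamma(\br)\,e^{-r^2/2\rho^2}\ \ge\ \frac{m^2\rho^2}{(d-2)A}-O(1).
\end{equation}
Thus $\gamma(\br)$ cannot be bounded, uniformly in $V$ and $\epsilon$, by any function that decays faster than $r^{2-d}$.

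Second, we consider $\chi=\int d\br\,\gamma(\br)^2$, which is the analog of the spin-glass susceptibility. For $V\to\infty$, Parseval's identity gives
\begin{equation}\label{chi}
\Psi_{\max}^4\,\chi\ge\int_{k<1}\frac{d\bk}{(2\pi)^d}\Big[\frac{m^2}{Ak^2+D\epsilon}-Q_0-2Q_1\Big]_+^2 ,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. As $\epsilon\to0$, the right-hand side is asymptotic to $m^4/(8\pi A^{3/2}\sqrt{D\epsilon})$ in $d=3$, and it diverges logarithmically in $d=4$. The exponent is the one familiar from Goldstone singularities in magnets \cite{PP}.

\textit{Discussion.} --- Equation~\eqref{amp} connects the two subjects of Ref.~\cite{SF}, long-range correlations and the shear modulus, through a single inequality. Equations~\eqref{network}--\eqref{Lambda} make this inequality nontrivial for hard spheres, in both glasses and crystals. The resulting upper bounds on $\mu$ require only static configurations.

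In mean-field theory the spin-glass susceptibility is finite in a stable glass and diverges at its boundaries, such as the Gardner transition \cite{CKPUZ}. Equation~\eqref{chi} shows that in three dimensions $\chi$ is infinite throughout any phase with broken translational symmetry and bounded $\Lambda$. Its divergence alone therefore cannot establish a Gardner transition.

We have not proved that a glass state exists, nor that equality holds in Eq.~\eqref{amp}. Equality would require excluding other soft contributions to $S$, although simulations support it \cite{FS}. For metastable states, the boundedness of $\Lambda$ is an additional, local hypothesis. The constants in our hard sphere bounds are not optimized, and Eq.~\eqref{Lambda} serves only to establish finiteness. It would be interesting to know whether the network in Eq.~\eqref{network} reproduces the scaling of $\mu$ near jamming \cite{YZ,BW}.

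\end{document}
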